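\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The plasmonic conductivity problem, \\ gradient estimates for inclusions of general shape \\ and positive commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electric field between two smooth inclusions in $\R^n$, $n\ge 3$, which are a distance $\ve$ apart and have conductivity $-\kappa+i\delta$, as a metal does at optical frequencies. No symmetry is assumed. For $\kappa>0$ outside a set which can accumulate only at $0$, $1$ and $\infty$, we bound the field by $(1+\sqrt\ve/\delta)(\ve+|x|^2)^{-n/2}$, and we show that the exponents cannot be improved. When the inclusions touch, we prove a limiting absorption principle and show that the Neumann--Poincar\'e operator has a full interval of absolutely continuous spectrum and no singular continuous spectrum. We also show that energy enters the point of contact along the principal directions. In place of the maximum principle we use a positive commutator with a parabolic dilation.
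\end{abstract}

\maketitle

\section{Introduction}

Let $D_1,D_2\subset\R^n$, for $n\ge3$, be bounded domains with smooth boundaries. We assume that their closures meet only at the origin and that $\R^n\setminus(\overline{D_1}\cup\overline{D_2})$ is connected. Write $x=(x',x_n)$. In a small ball $B_{r_0}$ about the origin we assume that $D_1=\{x_n>f_1(x')\}$ and $D_2=\{x_n<f_2(x')\}$, where $f_i(0)=0$, $\nabla f_i(0)=0$ and
$$f_1-f_2=Q(x')+O(|x'|^3)$$
for a positive definite quadratic form $Q$. For small $\ve\ge0$ define
$$D^\ve=(D_1+\ve e_n)\cup D_2,\qquad G^\ve=\R^n\setminus\overline{D^\ve}.$$

Let $\HH$ be the completion of $C_c^\infty(\R^n;\mathbb C)$ in the norm $\|v\|=\|\nabla v\|_{L^2}$. Given $k\in\mathbb C$, let $u\in\HH$ solve the \emph{conductivity problem}
\begin{equation}\label{main}
\dv(a\nabla u)=\dv F\quad\text{in }\R^n,\qquad a=k\ \text{ in }D^\ve,\quad a=1\ \text{ in }G^\ve,
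\end{equation}
where $F\in L^2(\R^n;\mathbb C^n)$ vanishes in $B_{r_0}$. Inclusions placed in a uniform or harmonic applied field reduce to (\ref{main}) after the applied potential, cut off near $D^\ve$, is subtracted. The basic question is how large the electric field $\nabla u$ can be between the inclusions.

For fixed $k\notin(-\infty,0]$ the field is bounded independently of $\ve$, by Li--Vogelius \cite{LV} and Li--Nirenberg \cite{LN}. For perfect conductors, $k=\infty$, the optimal rates are due to Bao--Li--Yin \cite{BLY0}. For insulators, $k=0$, the bound $\ve^{-1/2}$ of \cite{BLY} was improved by Li--Yang \cite{LY}, and then by Weinkove \cite{W} using the maximum principle. Dong--Li--Yang \cite{DLY,DLY2} found the optimal exponent, and Chen \cite{C} has since recovered it for balls by the maximum principle. See \cite{DY} for a survey.

This leaves the negative axis, of which the insulators and the perfect conductors are the two ends. We take
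$$k=-\kappa+i\delta,\qquad \kappa>0,\quad \delta>0\ \text{small}.$$
This is the \emph{plasmonic} case. It describes metal particles at optical frequencies, where $\delta$ is the loss and the field in the gap is used for sensing. There is no maximum principle, and coercivity is lost as $\delta\to0$. The relevant operator is the self-adjoint operator $T_\ve$ on $\HH$ given by
$$\langle T_\ve u,v\rangle=\int_{D^\ve}\nabla u\cdot\nabla\bar v .$$
For $\ve>0$ its restriction to single layer potentials is equivalent to $\frac12-K$, where $K$ is the Neumann--Poincar\'e operator \cite{KPS}.

In the plane, Bonnetier--Triki \cite{BT} found the asymptotics of the eigenvalues as $\ve\to0$. Jung--Lim \cite{JL} showed that two touching disks have purely absolutely continuous Neumann--Poincar\'e spectrum, and Perfekt \cite{P} proved a limiting absorption principle at corners. In three dimensions, two balls have been studied by transformation optics, image charges and matched asymptotics \cite{FMP,YA,S}. These works use conformal maps, separation of variables or symmetry. We know of no earlier estimate which is uniform in $\ve$ and $\delta$ for inclusions of general shape in dimension $n\ge3$.

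Let $\Sigma\subset(0,\infty)$ consist of $1$ and of those $\kappa$ for which (\ref{main}) has a nonzero solution with $\ve=0$, $k=-\kappa$ and $F=0$. Our main result is the following.

\begin{theorem}\label{thm1}
The set $\Sigma$ can accumulate only at $0$, $1$ and $\infty$. Let $I\subset(0,\infty)\setminus\Sigma$ be compact. There are positive constants $C,\ve_0,\delta_0$, depending only on $D_1,D_2,r_0$ and $I$, such that for $\kappa\in I$, $0\le\ve\le\ve_0$ and $0<\delta\le\delta_0$,
\begin{equation}\label{pt}
|\nabla u|(x)\le\Big(1+\frac{\sqrt\ve}{\delta}\Big)\frac{C\|F\|_{L^2}}{(\ve+|x|^2)^{n/2}},\qquad\text{for }x\in B_{r_0/2}\setminus\partial D^\ve .
\end{equation}
Moreover, for $0<r\le r_0$,
\begin{equation}\label{en}
\int_{|x|>r}|\nabla u|^2\le \frac Cr\Big(1+\frac{\sqrt\ve}{\delta}\Big)^2\|F\|_{L^2}^2,\qquad
\int_{\R^n}|\nabla u|^2\le\frac C\delta\Big(1+\frac{\sqrt\ve}{\delta}\Big)\|F\|_{L^2}^2 .
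\end{equation}
\end{theorem}

In particular, once $\delta\ge\sqrt\ve$ the bound (\ref{pt}) depends neither on the loss nor on the distance from $\kappa$ to the resonances of $D^\ve$. The table compares the largest field for two balls in $\R^3$.

\medskip
\renewcommand{\arraystretch}{1.2}
\centerline{\begin{tabular}{c|c}
$k$ & order of $\sup|\nabla u|$\\ \hline
fixed, not in $(-\infty,0]$ & $1$\\
$0$ & $\ve^{(\sqrt2-2)/2}$\\
$\infty$ & $(\ve|\log\ve|)^{-1}$\\
$-\kappa+i\delta$, with $\delta\le\sqrt\ve$ & at most $(\ve\delta)^{-1}$
\end{tabular}}
\medskip

The proof rests on the spectral theory of touching inclusions.

\begin{theorem}\label{thm2}
Let $\ve=0$.
\begin{enumerate}
\item[(i)] The absolutely continuous spectrum of $T_0$ is $[0,1]$, and $T_0$ has no singular continuous spectrum. Its eigenvalues other than $0,\frac12,1$ have finite multiplicity and can accumulate only at these three points.
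\item[(ii)] Let $\kappa\notin\Sigma$. As $\delta\downarrow0$, $\nabla u$ converges weakly in $L^2(\R^n\setminus B_r)$, for every $r>0$, to the gradient of a solution $u_0$ of (\ref{main}) in $\R^n\setminus\{0\}$ with $k=-\kappa$. The dissipated power $\delta\int_{D^0}|\nabla u|^2$ converges to a continuous function $W(\kappa)\ge0$.
\end{enumerate}
\end{theorem}

When $W(\kappa)>0$, the point of contact absorbs energy although the material is lossless. The next result describes how. Part (ii) has no counterpart in the plane or for bodies of revolution.

\begin{theorem}\label{thm3}
Let $\kappa\notin\Sigma$ and suppose that $W(\kappa)>0$.
\begin{enumerate}
\item[(i)] For small $r$ we have $c/r\le\int_{r/4<|x|<2r}|\nabla u_0|^2\le C/r$, with $c>0$.
\item[(ii)] Let $\Gamma\subset\R^{n-1}$ be a closed cone containing no eigenvector of $Q$. There is a constant $C_\Gamma$ such that for every $L>1$,
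$$\limsup_{r\to0}\int_{\{r<|x|<Lr,\ x'\in\Gamma\}}|x|\,|\nabla u_0|^2\le C_\Gamma .$$
If $Q$ is not a multiple of $|x'|^2$, then $|x|^{(n+2)/2}|\nabla u_0|$ is unbounded in $G^0\cap B_{r_0/2}$.
\end{enumerate}
\end{theorem}

By (i), the integral in (ii) taken over all directions is of order $\log L$. So nearly all of the energy travels along the principal directions, and the field exceeds the size $|x|^{-(n+2)/2}$ which it would have if the energy were spread evenly around the gap.

Finally, the exponents in Theorem \ref{thm1} cannot be improved.

\begin{theorem}\label{thm4}
Let $I\subset(0,\infty)\setminus\Sigma$ be a compact interval of positive length.
\begin{enumerate}
\item[(i)] For any $D_1,D_2$ there is a source $F$ such that $\sup_{\kappa\in I}\int|\nabla u|^2\ge c/\delta$ for all small $\ve$ and $\delta$, and such that $W>0$ on a nonempty open subset of $I$.
\item[(ii)] Let $D_1,D_2$ be unit balls. There is a source $F$ such that, for small $\ve>0$ and $0<\delta\le\sqrt\ve/|\log\ve|$, some $\kappa\in I$ satisfies
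$$\int|\nabla u|^2\ge c\,\frac{\sqrt\ve}{\delta^2},\qquad \sup_{B_{r_0/2}}|\nabla u|\ge c_\eta\,\frac{\sqrt\ve}{\delta}\,\ve^{-n/2+\eta}\quad\text{for every }\eta>0.$$
\end{enumerate}
\end{theorem}

We do not claim that (\ref{pt}) is optimal for each individual shape, or at points with $|x|\gg\sqrt\ve$. In particular we do not determine the best pointwise exponent for $u_0$, which in view of Theorem \ref{thm3} we expect to depend on $Q$. We also expect the method to apply to clusters with several contacts, but we treat two inclusions only.

Here is the idea of the proof. A flat gap of width $H$ carries surface waves of wavelength comparable to $H$. In a curved gap these waves slow down and pile up near the origin. As in \cite{W}, we look for one quantity whose derivative has a sign because of the geometry. We use the vector field
$$X\approx x'\cdot\nabla'+2x_n\partial_n,$$
which is tangent to both inclusions when $\ve=0$. It gives rise to a self-adjoint operator $A$ on $\HH$, and we show that near the point $t$ of the spectrum the commutator $[T_0,iA]$ is, up to small and compact errors, multiplication by
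\begin{equation}\label{beta}
\beta(t)=\Big(t-\frac12\Big)\log\frac1{|2t-1|}.
\end{equation}
This number vanishes only at $t=0,\frac12,1$, so Mourre's theory \cite{M,ABG} applies. We then compare $D^\ve$ with $D^0$ in the region $|x|\gg\sqrt\ve$, which gives (\ref{en}), and with a flat gap near a given point, which gives (\ref{pt}). The errors made by cutting off are controlled by an estimate based on a familiar feature of laminates \cite{CKV,LN}: the tangential field and the normal current are better behaved than the full gradient. The identities used for Theorem \ref{thm3}(ii) are modeled on those of Herbst \cite{H} and Perthame--Vega \cite{PV} for potentials homogeneous of degree zero.

Section \ref{secprelim} treats the flat gap and sets up the commutators. In Section \ref{secmourre} we prove Theorem \ref{thm2}(i), and in Section \ref{secgrad} we prove Theorems \ref{thm1} and \ref{thm2}(ii). Section \ref{seclower} contains the proofs of Theorems \ref{thm3} and \ref{thm4}.

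\section{Preliminaries}\label{secprelim}

We write $\|\cdot\|_2$ for the norm of $L^2(\R^n)$ and set
$$h(x')=\ve+f_1(x')-f_2(x'),\qquad\omega(x)=(\ve+|x|^2)^{1/2},\qquad \II=(0,1)\setminus\{\tfrac12\}.$$
The width $h$ of the gap is comparable to $\ve+|x'|^2$. We often use the bound $\|v\|_{L^2(B(p,r))}\le Cr\|v\|$ for $v\in\HH$, which follows from Hardy's inequality.

For a bounded scalar or matrix field $b$, and for $F\in L^2$, define an operator $M_b$ on $\HH$ and an element $\Pi F\in\HH$ by
$$\langle M_bu,v\rangle=\int b\nabla u\cdot\nabla\bar v,\qquad\langle\Pi F,v\rangle=\int F\cdot\nabla\bar v.$$
Then $T_\ve=M_{1_{D^\ve}}$, and (\ref{main}) reads
\begin{equation}\label{res}
(T_\ve-z)u=(k-1)^{-1}\Pi F,\qquad z=1/(1-k).
\end{equation}
So $u$ exists and is unique when $\delta>0$. The values $k=-\kappa\neq-1$ correspond to $z=1/(1+\kappa)\in\II$.

We recall the local regularity of solutions.

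\begin{lemma}\label{reg}
Let $k$ range over a compact subset of $\mathbb C\setminus\{0,-1\}$. There are $c,C>0$ with the following property. Let $p\in B_{r_0}$ and let $u\in H^1(B)$ solve $\dv(a\nabla u)=0$ in $B=B(p,c\,\omega(p)^2)$. Then $u$ is smooth up to each side of $\partial D^\ve$, and in the concentric ball of half the radius, off $\partial D^\ve$,
$$|\nabla u|+\omega(p)^2|\nabla^2u|\le C\omega(p)^{-n-2}\inf_{\lambda\in\mathbb C}\|u-\lambda\|_{L^2(B)}.$$
\end{lemma}

Indeed, $B$ meets at most one interface, and this interface is uniformly smooth after $B$ is rescaled to unit size. For $k\ne-1$ the transmission conditions satisfy the complementing condition of Agmon--Douglis--Nirenberg, so the standard local estimates apply; see \cite{ADN,N}.

Next we compute in the flat case. For $H>0$ let $D^\flat=\{x_n<0\}\cup\{x_n>H\}$ and $T^\flat=M_{1_{D^\flat}}$.

\begin{lemma}\label{flat}
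The spectrum of $T^\flat$ is $[0,1]$. Let $t$ lie in a compact subset of $\II$ and put $\sigma=1_{D^\flat}-t$. For $v\in\HH$ and any unit vector $e\perp e_n$,
\begin{equation}\label{flat1}
\Big|2\int\sigma|\partial_nv|^2-\beta(t)\|v\|^2\Big|\le C\|v\|\,\|(T^\flat-t)v\|,\qquad
\frac1{\beta(t)}\int\sigma|\partial_ev|^2\le C\|v\|\,\|(T^\flat-t)v\|,
\end{equation}
where $C$ is independent of $H$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $x'$ and fix $\xi\ne0$. The fiber is $H^1(\R)$ with squared norm $\int|\xi|^2|\phi|^2+|\phi'|^2$. It is the orthogonal sum of the functions vanishing in the gap, the functions vanishing outside the gap, and the span of two functions $\phi_\pm$. These equal $\cosh(|\xi|(x_n-H/2))$ and $\sinh(|\xi|(x_n-H/2))$ in the gap and decay like $e^{-|\xi||x_n|}$ outside. On the first two summands $T^\flat$ equals $1$ and $0$.

Put $s=|\xi|H$. The energy of $\phi_\pm$ is $|\xi|\sinh s$ in the gap and $|\xi|(\cosh s\pm1)$ outside. Hence $\phi_\pm$ is an eigenvector with
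$$t_\pm=\tfrac12(1\pm e^{-s}),\qquad\|\phi_\pm\|^2=2|\xi|e^st_\pm .$$
This gives the spectrum. The function $|\phi_\pm'|^2-|\xi|^2\phi_\pm^2$ equals $\mp|\xi|^2$ in the gap and $0$ outside, while $(1_{D^\flat}-t_\pm)(|\phi_\pm'|^2+|\xi|^2\phi_\pm^2)$ has integral zero. Adding,
$$2\int(1_{D^\flat}-t_\pm)|\phi_\pm'|^2=\pm t_\pm s|\xi|=\beta(t_\pm)\|\phi_\pm\|^2 .$$

Say $t>\frac12$; the other case uses $\phi_-$. Write an element of the fiber as $\phi=\lambda\phi_++\phi^\perp$. The other three eigenvalues stay away from $t$, so
$$\|\phi^\perp\|+|t_+-t|\,\|\lambda\phi_+\|\le C\|(T^\flat-t)\phi\|.$$
Also $|\beta(t_+)-\beta(t)|\le C|t_+-t|$. The first inequality in (\ref{flat1}) follows in each fiber. So does the second, because
$$\int\sigma(e\cdot\xi)^2|\phi|^2=\frac{(e\cdot\xi)^2}{|\xi|^2}\Big(\langle(T^\flat-t)\phi,\phi\rangle-\int\sigma|\phi'|^2\Big).$$
Now integrate in $\xi$ and use the Cauchy--Schwarz inequality.
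\end{proof}

We will work with two \emph{models} $(D^*,X)$. In each, $X$ is a smooth vector field tangent to $\partial D^*$.

In the \emph{flat model}, $D^*=D^\flat$ and $X=(x',0)$. We also allow translates of this pair.

In the \emph{contact model}, $D^*=D^0$. By the Morse lemma there are coordinates $y'=x'+O(|x'|^2)$ in which $f_1-f_2=Q(y')$. Put $y_n=x_n-f_2(x')$, so that the two boundaries are $y_n=0$ and $y_n=Q(y')$. We let $X$ be the field $y'\cdot\partial_{y'}+2y_n\partial_{y_n}$ multiplied by a cutoff function which equals $1$ near the origin and is supported in $B_{r_0/8}$.

We write $Xb$ for the distributional derivative $X\cdot\nabla b$, taken componentwise. If $b$ is piecewise smooth with jumps along $\partial D^*$, then $Xb$ has no singular part. In particular $X1_{D^*}=0$. If $b$ and $Xb$ are bounded, integration by parts gives, for $u,v\in C_c^\infty$,
\begin{equation}\label{rellich}
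\langle M_bXu,v\rangle+\langle M_bu,Xv\rangle=\langle M_{\dot b}u,v\rangle,\qquad\dot b=DX\,b+b\,DX^T-(\dv X)b-Xb .
\end{equation}
For $b=\Id$ we have $\dot b=S$, where
$$S=DX+DX^T-(\dv X)\Id.$$

Composition with the flow of $X$ is a $C_0$-group on $\HH$ which preserves $C_c^\infty$. So $C_c^\infty$ is a core for its generator, which we also call $X$. The bounded perturbation $X-\frac12M_S$ again generates a $C_0$-group, and it is skew-symmetric by (\ref{rellich}). Hence
$$iA=X-\tfrac12M_S$$
defines a self-adjoint operator $A$ with core $C_c^\infty$, and
\begin{equation}\label{comm}
[M_b,iA]=M_{\dot b}-\tfrac12(M_bM_S+M_SM_b).
\end{equation}
Let $C^2(A)$ be the Banach algebra of bounded operators whose first two commutators with $A$ are bounded. Iterating (\ref{comm}) shows that the norm of $M_b$ in $C^2(A)$ is at most $C\sum_{j\le2}\|X^jb\|_\infty$. For $T=M_{1_{D^*}}$ and real $t$, (\ref{comm}) gives
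\begin{equation}\label{comm2}
\langle[T,iA]v,v\rangle=\int(1_{D^*}-t)S\nabla v\cdot\nabla\bar v-\re\langle(T-t)v,M_Sv\rangle .
\end{equation}

For $f$ in the domain of $A$ put
$$[f]=\|f\|^{1/2}(\|f\|+\|Af\|)^{1/2}.$$
If $|\langle f,v\rangle|\le N_0\|v\|$ and $|\langle f,Xv\rangle|\le N_1\|v\|$ for all $v\in C_c^\infty$, then $f$ is in the domain of $A$ and $[f]^2\le CN_0(N_0+N_1)$. In particular, integrating by parts along $X$,
\begin{equation}\label{bracket}
[\Pi F]^2\le C\|F\|_2(\|F\|_2+\|XF\|_2).
\end{equation}

Let $T\in C^2(A)$ be self-adjoint. We say that the \emph{Mourre estimate} holds at $t$ if, for one choice of sign,
\begin{equation}\label{mourre}
\pm[T,iA]+C(T-t)^2\ge c-K
\end{equation}
with $c,C>0$ and $K$ compact. It is \emph{strict} if $K=0$. By the spectral theorem this is equivalent to the usual formulation with spectral projections. We use the following result of Mourre \cite{M}, in the form given in \cite[Sections 7.2 and 7.3]{ABG}.

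\begin{theorem}\label{thmM}
Let $T\in C^2(A)$ be self-adjoint and let $O$ be an open set on which the Mourre estimate holds. Then $T$ has no singular continuous spectrum in $O$. Its eigenvalues in $O$ have finite multiplicity and do not accumulate in $O$, and they are exactly the points of $O$ where no strict estimate holds. If $J\subset O$ is compact and contains no eigenvalue, then
$$|\langle(T-z)^{-1}f,g\rangle|\le C[f][g],\qquad\text{for }\re z\in J,\ 0<\im z\le1,$$
and $\langle(T-z)^{-1}f,g\rangle$ extends continuously to $\im z=0$.
\end{theorem}

The estimate in \cite{ABG} is stated with the norm of the interpolation space $(\operatorname{dom}A,\HH)_{1/2,1}$, which is at most $C[f]$.

In the flat model $S=(3-n)\Id-2e_n\otimes e_n$. So (\ref{comm2}) and (\ref{flat1}) give
$$\langle[T^\flat,iA]v,v\rangle=-\beta(t)\|v\|^2+O(\|v\|\,\|(T^\flat-t)v\|).$$
Thus \emph{the strict Mourre estimate holds on $\II$ in the flat model}.

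We end this section by showing that the resolvent estimate survives a small change of metric.

\begin{lemma}\label{stable}
Let $(D^*,X)$ be a model, and suppose that the strict Mourre estimate holds for $T=M_{1_{D^*}}$ on a compact set $J\subset\II$. There are $\eta_0,C>0$ such that if $b$ is real and symmetric with $|b-\Id|+|Xb|+|X^2b|\le\eta_0$, then
$$|\langle(M_{1_{D^*}b}-zM_b)^{-1}f,g\rangle|\le C[f][g],\qquad\text{for }\re z\in J,\ 0<\im z\le1.$$
In the flat model $\eta_0$ and $C$ do not depend on $H$.
\end{lemma}

\begin{proof}
By the binomial series, $M_b^{-1/2}$ is within $C\eta_0$ of the identity in $C^2(A)$. In particular $[M_b^{-1/2}f]\le C[f]$. The self-adjoint operator $T_b=M_b^{-1/2}M_{1_{D^*}b}M_b^{-1/2}$ is within $C\eta_0$ of $T$ in $C^2(A)$, and the inverse in the statement is $M_b^{-1/2}(T_b-z)^{-1}M_b^{-1/2}$.

By compactness we may assume that (\ref{mourre}) holds for $T$ on $J$ with $K=0$, one sign and fixed constants. For small $\eta_0$ it then holds for every $T_b$, with $c/2$ in place of $c$. Given any sequence $b_j$, apply Theorem \ref{thmM} to the direct sums $\bigoplus T_{b_j}$ and $\bigoplus A$. This gives one constant for all $j$, so the constant is uniform in $b$. Flat models with different $H$ are equivalent under dilation.
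\end{proof}

\section{The spectrum of touching inclusions}\label{secmourre}

We first transfer Lemma \ref{flat} to thin gaps of variable width. Let $U\subset\R^n$ be open, let $U'=\{x':(x',0)\in U\}$, and let
$$G_j=\{q_j(x')<x_n<q_j(x')+h_j(x')\}.$$
Assume that $q_j,h_j\to0$ in $C^1$ on bounded sets, and that on each compact subset of $U'$ we have $h_j>0$ and $|\nabla h_j|\le Ch_j$. Let $t_j\to t\in\II$ and put $\sigma_j=1-1_{G_j}-t_j$.

\begin{lemma}\label{measure}
Suppose that $u_j\rightharpoonup0$ in $H^1_{\rm loc}(U)$ and $\dv(\sigma_j\nabla u_j)\to0$ in $H^{-1}_{\rm loc}(U)$. Along a subsequence, $|\nabla u_j|^2dx$ converges weakly to a measure $\mu$ carried by $\{x_n=0\}$, and
$$\sigma_j|\nabla u_j|^2\rightharpoonup0,\qquad2\sigma_j|\partial_nu_j|^2\rightharpoonup\beta(t)\mu,\qquad2\sigma_j\re(\nabla'u_j\otimes\nabla'\bar u_j)\rightharpoonup-\beta(t)P\mu .$$
Here $P$ is a $\mu$-measurable field of nonnegative symmetric matrices of trace $1$.
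\end{lemma}

\begin{proof}
Pass to a subsequence along which all of these measures converge. Their limits are dominated by a multiple of $\mu$. Let $\chi\in C_c^\infty(U)$ be real and put $v_j=\chi u_j$. Then
$$\dv(\sigma_j\nabla v_j)=\chi\dv(\sigma_j\nabla u_j)+\dv(\sigma_ju_j\nabla\chi)+\sigma_j\nabla u_j\cdot\nabla\chi\to0\quad\text{in }H^{-1}.$$
Indeed $u_j\to0$ in $L^2_{\rm loc}$, and the last term tends to zero weakly in $L^2$ because $1_{G_j}\to0$ locally in measure. Testing against $v_j$ gives $\int\chi^2\sigma_j|\nabla u_j|^2\to0$. This proves the first limit. It also shows that $\mu=0$ off $\{x_n=0\}$, since near a point with $x_n\neq0$ we eventually have $\sigma_j=1-t_j$.

Now let $\chi$ be supported in a ball of radius $\eta$ about $(p',0)$, and put $H_j=h_j(p')$. Consider the map which fixes $x'$ and sends the two graphs to $x_n=0$ and $x_n=H_j$, being affine on the vertical segments of $G_j$ and a vertical translation above and below. On $\{|x'-p'|<\eta\}$ its differential is within $C\eta+o(1)$ of the identity. Hence the image $\tilde v_j$ of $v_j$ under this map satisfies
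$$\|(T^\flat-t_j)\tilde v_j\|\le C\eta\|v_j\|+o(1)$$
for the flat gap of width $H_j$. Apply (\ref{flat1}) to $\tilde v_j$, change variables back and let $j\to\infty$. When tested against $\chi^2$, the second limit and the inequality $Pe\cdot e\ge0$ hold up to an error $C\eta\int\chi^2d\mu$. Sum over a partition of unity $\sum\chi^2=1$ and let $\eta\to0$. The trace of $P$ is determined by the first two limits.
\end{proof}

\begin{proposition}\label{propM}
In the contact model, $T_0$ satisfies the Mourre estimate at every $t\in\II$.
\end{proposition}

\begin{proof}
Write $T=T_0$, $G=G^0$ and $\sigma=1_{D^0}-t$. Suppose that (\ref{mourre}) fails with the sign of $\beta(t)$ and $c=|\beta(t)|/2$, for all $C$ and all $K$ of finite rank. Then we can choose inductively an orthonormal sequence $u_j$ with
$$\pm\langle[T,iA]u_j,u_j\rangle+j\|(T-t)u_j\|^2<|\beta(t)|/2.$$
We have $u_j\rightharpoonup0$ and $(T-t)u_j\to0$. We will show that $\langle[T,iA]u_j,u_j\rangle\to\beta(t)$, which is a contradiction.

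First we claim that
\begin{equation}\label{conc}
\int_{|x|>r}|\nabla u_j|^2\to0,\qquad\text{for every }r>0.
\end{equation}
Write $1=\chi_0+\chi_1+\chi_2$, where $\chi_0$ is supported in $B_r$, $\chi_1$ vanishes near $\overline{D_2}$, $\chi_2$ vanishes near $\overline{D_1}$, and each function is smooth and constant near infinity. We have
$$\langle(T-t)(\chi_iu_j),v\rangle=\langle(T-t)u_j,\chi_iv\rangle+\int\sigma(u_j\nabla\chi_i\cdot\nabla\bar v-\bar v\nabla u_j\cdot\nabla\chi_i).$$
By Rellich's theorem, $(T-t)(\chi_iu_j)\to0$. For $i=1,2$ we may replace $T$ here by $T^{(i)}=M_{1_{D_i}}$. The essential spectrum of $T^{(i)}$ lies in $\{0,\frac12,1\}$, because the Neumann--Poincar\'e operator of a smooth surface is compact \cite{KPS}. Since $\chi_iu_j\rightharpoonup0$, it follows that $\chi_iu_j\to0$. This proves (\ref{conc}).

Next we claim that
\begin{equation}\label{hardy}
\int|u_j|^2|x|^{-2}\to0.
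\end{equation}
Let $\|g\|_2=1$, and let $w\in\HH$ solve $-\Delta w=g/|x|$, so that $\|w\|\le C$. Since $\sigma=1-t-1_G$,
$$(1-t)\int u_j\bar g\,|x|^{-1}=\langle(T-t)u_j,w\rangle+\int_G\nabla u_j\cdot\nabla\bar w .$$
The part of $G$ in the shell $\{\rho<|x|<2\rho\}$ has measure $O(\rho^{n+1})$. By the interior $H^2$ estimate and the Sobolev and H\"older inequalities, the integral of $|\nabla w|^2$ over this part is at most
$$C\rho^{2/n}\int_{\rho/2<|x|<4\rho}(|\nabla w|^2+|g|^2).$$
Hence $\|\nabla w\|_{L^2(G\cap B_r)}\le Cr^{1/n}$, uniformly in $g$. Together with (\ref{conc}) this gives (\ref{hardy}).

Fix $\psi\in C_c^\infty(\{\frac12<|x|<2\})$ whose dyadic dilates sum to $1$ on $\R^n\setminus\{0\}$. For each $\eta>0$ there is $C_\eta$ such that, for all $r<1/C_\eta$ and $u\in\HH$,
\begin{equation}\label{dyadic}
\Big|\int\psi\Big(\frac xr\Big)\big(2\sigma|\partial_nu|^2-\beta(t)|\nabla u|^2\big)\Big|\le\int_{r/2<|x|<2r}\Big(\eta|\nabla u|^2+C_\eta\frac{|u|^2}{|x|^2}+C_\eta|\nabla(T-t)u|^2\Big).
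\end{equation}
If not, rescale a sequence of counterexamples to the shell $U=\{\frac12<|x|<2\}$ and normalize their gradients in $L^2(U)$. The last two terms then force the hypotheses of Lemma \ref{measure}, since $\dv(\sigma\nabla u)=\Delta(T-t)u$. By that lemma the left side tends to zero along a subsequence, while the right side is at least $\eta$.

Sum (\ref{dyadic}) over dyadic $r$, use (\ref{conc}) and (\ref{hardy}), and let $\eta\to0$. We obtain
$$2\int\sigma|\partial_nu_j|^2\to\beta(t).$$
Finally, $DX(0)=\operatorname{diag}(1,\dots,1,2)$, so $S(0)=(1-n)\Id+2e_n\otimes e_n$. By (\ref{conc}) we may replace $S$ by $S(0)$ in (\ref{comm2}). Since $\int\sigma|\nabla u_j|^2=\langle(T-t)u_j,u_j\rangle\to0$, we conclude that $\langle[T,iA]u_j,u_j\rangle\to\beta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
The statements about eigenvalues and singular continuous spectrum follow from Proposition \ref{propM} and Theorem \ref{thmM}. It remains to show that the spectrum of $T_0$ is $[0,1]$, for then the countable closure of the set of eigenvalues leaves $[0,1]$ as the absolutely continuous spectrum.

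Take $p_j'\to0$ with $p_j'\ne0$, and dilate $D^0$ about $(p_j',f_2(p_j'))$ by the factor $1/h(p_j')$. The characteristic functions of the resulting sets converge almost everywhere to that of $D^\flat$, with $H=1$. So operators unitarily equivalent to $T_0$ converge strongly to $T^\flat$. Hence the spectrum of $T_0$ contains that of $T^\flat$, which is $[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secgrad}

The assertion about $\Sigma$ follows from Theorem \ref{thm2}(i). For small $\delta_0$, the number $z$ in (\ref{res}) has imaginary part comparable to $\delta$, and its real part lies in a compact set $J\subset\II$ free of eigenvalues of $T_0$. So Lemma \ref{stable} applies on $J$ to both models. After changing notation we may assume that $z=t+i\delta$ with $t\in J$, and that
\begin{equation}\label{weak}
\int\sigma\nabla u\cdot\nabla\bar v=\int F\cdot\nabla\bar v\quad\text{for }v\in\HH,\qquad\sigma=1-z-1_G,\qquad\|F\|_2=1,
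\end{equation}
where $G=G^\ve$. Constants are independent of $\ve$, $z$, $F$ and $r$.

The first two lemmas show that $u$ is small at frequencies much lower than $\omega^{-2}$.

\begin{lemma}\label{laminate}
If $V\in H^1(\R^n;\mathbb C^n)$ is supported in $B_{r_0}$, then
$$\Big|\int_G\nabla u\cdot V\Big|\le C\int|\nabla u|\,(\omega|V|+\omega^2|\nabla V|).$$
\end{lemma}

\begin{proof}
Let $\zeta=\min(\max(x_n-f_2(x'),0),h(x'))$. Then $\partial_n\zeta=1_G$, $|\zeta|\le C\omega^2$ and $|\nabla'\zeta|\le C\omega$. For $i<n$, integration by parts gives
$$\int_GV_i\partial_iu=\int\partial_n(\zeta V_i)\partial_iu-\int\zeta\,\partial_nV_i\,\partial_iu=\int\partial_i(\zeta V_i)\partial_nu-\int\zeta\,\partial_nV_i\,\partial_iu ,$$
and this has the required bound. For the last component take $\bar v=\zeta V_n$ in (\ref{weak}). Since $\sigma=-z$ in $G$,
$$z\int_GV_n\partial_nu=\int\sigma\big(V_n\nabla'\zeta\cdot\nabla'u+\zeta\nabla V_n\cdot\nabla u\big).\qedhere$$
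\end{proof}

For $r>0$ with $\sqrt\ve\le r\le r_0/4$, let $c_r$ be the mean of $u$ over $B_r$ and put
$$N_r=1+\|\min(1,\omega/r)\nabla u\|_2 .$$

\begin{lemma}\label{low}
We have $\|u-c_r\|_{L^2(B_r)}\le Cr^2N_r$. Moreover, let $\chi$ be smooth, with $\nabla\chi$ supported in $B_r$ and $r|\nabla\chi|+r^2|\nabla^2\chi|\le C$. Then
\begin{equation}\label{flux}
\Big|\int\sigma\bar v\,\nabla u\cdot\nabla\chi\Big|\le CrN_r\|v\|,\qquad\text{for }v\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be supported in $B_r$ with mean zero and $\|g\|_2=1$, and let $w\in\HH$ solve $-\Delta w=g$. Then $\|\nabla w\|_2\le Cr$, $\|\nabla^2w\|_2\le C$, and
$$|\nabla w|+|x||\nabla^2w|\le Cr^{1+n/2}|x|^{-n},\qquad\text{for }|x|\ge2r.$$
Since $n\ge3$, it follows that
\begin{equation}\label{wbound}
\big\|\max(r,\omega)(|\nabla w|+\omega|\nabla^2w|)\big\|_2\le Cr^2 .
\end{equation}
By (\ref{weak}),
$$(1-z)\int ug=\int F\cdot\nabla w+\int_G\nabla u\cdot\nabla w .$$
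Let $\theta\in C_c^\infty(B_{r_0})$ equal $1$ on $B_{r_0/2}$. By (\ref{wbound}), the term with $F$ and the contribution of $(1-\theta)\nabla w$ are $O(r^2N_r)$. To $\theta\nabla w$ we apply Lemma \ref{laminate}. Since $\omega=\min(1,\omega/r)\max(r,\omega)$, its contribution is also $O(r^2N_r)$ by (\ref{wbound}). This proves the first statement.

Now put $V=\bar v\nabla\chi$, so that $\|V\|_2+r\|\nabla V\|_2\le C\|v\|$. The integral in (\ref{flux}) equals
$$-(1-z)\int(u-c_r)\dv V-\int_G\nabla u\cdot V.$$
Apply the first statement to the first term and Lemma \ref{laminate} to the second.
\end{proof}

The next lemma carries a piece of $u$ over to a model.

\begin{lemma}\label{transplant}
There is $\eta_1>0$ with the following property. Let $(D^*,X)$ be a model and let $\Psi:\R^n\to\R^n$ be Lipschitz, with
\begin{equation}\label{small}
|D\Psi-\Id|+|XD\Psi|+|X^2D\Psi|\le\eta_1 .
\end{equation}
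Let $\chi$ be as in Lemma \ref{low}, equal to a constant $\chi_\infty\in\{0,1\}$ outside $B_r$. Assume that:
\begin{enumerate}
\item[(a)] $\Psi(D^*)$ and $D^\ve$ agree on $\supp\chi$;
\item[(b)] $\omega\ge r/C$ and $|X\circ\Psi^{-1}|\le Cr$ on $\supp\nabla\chi$;
\item[(c)] $X\circ\Psi^{-1}=0$ near the support of $\chi F$.
\end{enumerate}
Then $w=(\chi(u-c_r)+\chi_\infty c_r)\circ\Psi$ satisfies
$$|\langle w,g\rangle|\le C(1+r^{1/2}N_r)[g],\qquad\text{for }g\in\operatorname{dom}A.$$
\end{lemma}

\begin{proof}
By (\ref{small}), $\Psi$ is a bi-Lipschitz homeomorphism, and $b=(\det D\Psi)D\Psi^{-1}D\Psi^{-T}$ satisfies the hypothesis of Lemma \ref{stable}. From (\ref{weak}),
$$\int\sigma\nabla(\chi(u-c_r))\cdot\nabla\bar v=\int\chi F\cdot\nabla\bar v+\int\sigma(u-c_r)\nabla\chi\cdot\nabla\bar v-\int\sigma\bar v\,\nabla u\cdot\nabla\chi .$$
Change variables, and denote composition with $\Psi$ by a tilde. By (a) we get $(M_{1_{D^*}b}-zM_b)w=g_0+g_1$. Here $g_0$ comes from $\chi F$, and $[g_0]\le C$ by (c). With $\sigma^*=1_{D^*}-z$, the other term is given by
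$$\langle g_1,v\rangle=\int F_1\cdot\nabla\bar v-\int\sigma^*\bar v\,b\nabla\tilde u\cdot\nabla\tilde\chi,\qquad F_1=\sigma^*(\tilde u-c_r)b\nabla\tilde\chi .$$
By Lemma \ref{low}, $|\langle g_1,v\rangle|\le CrN_r\|v\|$.

By (b), the $L^2$ norm of $\nabla u$ on $\supp\nabla\chi$ is at most $CN_r$, and $|X||\nabla\tilde\chi|\le C$. Also $X\sigma^*=0$ and $|X(b\nabla\tilde\chi)|\le C/r$. Hence $\|F_1\|_2+\|XF_1\|_2\le CN_r$. Now replace $v$ by $Xv$. We integrate by parts along $X$ in the first integral and estimate the second directly, to obtain $|\langle g_1,Xv\rangle|\le CN_r\|v\|$. Therefore $[g_1]\le Cr^{1/2}N_r$, and Lemma \ref{stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
$$\Lambda=1+\ve^{1/4}\|u\|.$$

\smallskip\noindent
\emph{Step 1: comparison with the contact model.} Choose a continuous function $\vartheta$ on $\R^n\setminus\{0\}$ which equals $1$ on $D_1$ and $0$ on $D_2$, vanishes near infinity, is smooth on $\overline{G^0}\setminus\{0\}$, and equals $y_n/Q(y')$ in $G^0$ near the origin. Near the origin $X\vartheta=0$, and so $X\nabla\vartheta=-DX^T\nabla\vartheta$. Hence $|X^j\nabla\vartheta|\le C|x|^{-2}$ for $j\le2$.

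Let $\theta$ be smooth, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. For $\ve>0$ put $R=M\sqrt\ve$ and
$$\Psi(x)=x+\ve\,\theta(x/R)\vartheta(x)e_n .$$
The left side of (\ref{small}) is at most $C\ve/R^2=C/M^2$. We fix $M$ so that (\ref{small}) holds, and then take $\ve_0$ small. The sets $\Psi(D^0)$ and $D^\ve$ agree outside $B_{2R}$. Apply Lemma \ref{transplant} with $r=4R$, and with $\chi$ equal to $0$ on $B_{3R}$ and to $1$ outside $B_{4R}$. Since $N_r\le1+\|u\|$, we obtain
\begin{equation}\label{step1}
|\langle w,g\rangle|\le C\Lambda[g].
\end{equation}
For $\ve=0$ we take $R=0$, $\Psi(x)=x$ and $w=u$, and (\ref{step1}) is given by Theorem \ref{thmM}.

Take $g=\Pi(1_{\{|x|>r_0/6\}}\nabla w)$. As $X$ is supported in $B_{r_0/8}$, (\ref{bracket}) and (\ref{step1}) give
\begin{equation}\label{far}
\|\nabla u\|_{L^2(|x|>r_0/4)}\le C\Lambda .
\end{equation}
The imaginary part of (\ref{weak}) with $v=u$ now yields $\delta\|u\|^2\le C\Lambda=C+C\ve^{1/4}\|u\|$. Hence
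\begin{equation}\label{Lambda}
\|u\|\le C\Big(\frac1{\sqrt\delta}+\frac{\ve^{1/4}}\delta\Big),\qquad\Lambda\le C\Big(1+\frac{\sqrt\ve}\delta\Big).
\end{equation}
This proves the second estimate in (\ref{en}).

\smallskip\noindent
\emph{Step 2: dyadic shells.} Define
$$m(\rho)=\rho^{1/2}\|\nabla u\|_{L^2(\rho/2<|x|<\rho)},\qquad m=\sup_{0<\rho\le r_0}m(\rho)<\infty .$$
We have $m(\rho)\le C\Lambda$ for $\rho\le40R$ by the definition of $\Lambda$, and for $\rho\ge r_0/2$ by (\ref{far}). For the remaining $\rho$, let $\psi\ge0$ equal $1$ on $\{\rho/3<|x|<4\rho/3\}$, be supported in $\{\rho/4<|x|<3\rho/2\}$ and satisfy $|\nabla\psi|\le C/\rho$. Take $g=\Pi(\psi\nabla w)$.

On $\supp\psi$ we have $w=u\circ\Psi$ and $|X|\le C\rho$. Lemma \ref{reg}, the Poincar\'e inequality and a covering by balls of radius $c\rho^2$ give
$$\|\psi\nabla w\|_2+\rho\|X(\psi\nabla w)\|_2\le C\|\nabla u\|_{L^2(\rho/8<|x|<2\rho)}\le C\rho^{-1/2}m .$$
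So $[g]\le Cm/\rho$ by (\ref{bracket}), and (\ref{step1}) gives $m(\rho)^2\le C\rho\langle w,g\rangle\le C\Lambda m$. Therefore $m\le C\Lambda$. Summing over shells, and using $\|u\|\le\ve^{-1/4}\Lambda$ in $B_{\sqrt\ve}$, we find
\begin{equation}\label{shell}
\int_{|x|>r}|\nabla u|^2\le\frac{C\Lambda^2}r\quad(0<r\le r_0),\qquad N_r\le\frac{C\Lambda}{\sqrt r}\quad(\sqrt\ve\le r\le r_0/4).
\end{equation}
With (\ref{Lambda}), this proves the first estimate in (\ref{en}).

\smallskip\noindent
\emph{Step 3: comparison with the flat model.} Let $p\in B_{r_0/2}\setminus\partial D^\ve$ and $r=\omega(p)$. It suffices to show that $|\nabla u(p)|\le C\Lambda r^{-n}$. If $r$ is larger than a small constant $r_1$, this follows from Lemma \ref{reg} and (\ref{shell}). So let $r\le r_1$. If $|p_n|>r/2$, then $u$ is harmonic in $B(p,r/4)$, and
$$|\nabla u(p)|\le Cr^{-n/2}N_r\le C\Lambda r^{-n}.$$

Suppose then that $|p_n|\le r/2$, so that $H=h(p')$ is comparable to $r^2$. We use the flat model with gap $\{0<x_n-f_2(p')<H\}$ and $X=(x'-p',0)$. Let $\eta>0$ be small, and let $\theta$ now be a standard cutoff function equal to $1$ on $B(p,2\eta r)$ and supported in $B(p,3\eta r)$. Define
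$$\Psi(x)=x+\theta(x)\phi(x)e_n,\qquad\phi=f_2(x')-f_2(p')+\vartheta(x_n)\,(h(x')-H),$$
where $\vartheta$ is now $(x_n-f_2(p'))/H$ truncated at $0$ and $1$. On $\supp\theta$ we have, for $j\le2$,
$$|X^j\phi|\le C\eta r^2,\qquad|X^j\nabla'\phi|\le Cr,\qquad|X^j\partial_n\phi|\le C\eta .$$
So (\ref{small}) holds once $\eta$ and $r_1$ are fixed small enough, and $\Psi$ maps the flat gap onto $G$ within $B(p,\eta r)$.

Apply Lemma \ref{transplant} with $2r$ in place of $r$, and with $\chi$ equal to $1$ on $B(p,\eta r/2)$ and supported in $B(p,\eta r)$. By (\ref{shell}), we get $|\langle w,g\rangle|\le C\Lambda[g]$.

Let $\gamma\in L^2$ be supported in $B(p,C_1r^2)$, where $C_1$ is such that this ball contains $\Psi^{-1}(B(p,r^2))$. Define $g$ by $\langle v,g\rangle=\int v\bar\gamma$. Since $|X|\le Cr^2$ on this ball,
$$|\langle v,g\rangle|+|\langle Xv,g\rangle|\le Cr^2\|\gamma\|_2\|v\|,$$
and so $[g]\le Cr^2\|\gamma\|_2$. By duality,
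$$\|u-c_{2r}\|_{L^2(B(p,r^2))}\le C\Lambda r^2.$$
Lemma \ref{reg} now gives $|\nabla u(p)|\le C\Lambda r^{-n}$. Together with (\ref{Lambda}) this proves (\ref{pt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By (\ref{bracket}), the domain of $A$ contains $\Pi F$ and also $\Pi F'$ for every $F'\in C_c^\infty$. By (\ref{res}) and Theorem \ref{thmM}, $\int\nabla u\cdot\bar F'$ converges as $\delta\downarrow0$. In view of (\ref{en}), this gives the weak convergence, and the limit solves the equation away from the origin. Testing (\ref{main}) against $u$ gives
$$\delta\int_{D^0}|\nabla u|^2=\im\langle\Pi F,u\rangle.$$
Let $\nu_\ve$ be the spectral measure of $\Pi F$ for $T_\ve$. By Theorem \ref{thmM} and Stone's formula, $\nu_0$ has a continuous density $\nu_0'$ near $t=1/(1+\kappa)$, and the right side converges to
\begin{equation}\label{W}
W(\kappa)=\pi t\,\nu_0'(t).\qedhere
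\end{equation}
\end{proof}

\section{Focusing and lower bounds}\label{seclower}

Both of the remaining theorems use a conservation law for the measures of Lemma \ref{measure}. We regard $\mu$ as a measure on $U'$.

\begin{lemma}\label{transport}
In the situation of Lemma \ref{measure}, suppose in addition that $q_j\to0$ in $C^2_{\rm loc}$ and $\nabla\log h_j\to\nabla\log\hat h$ in $C^1_{\rm loc}(U')$. Suppose that $u_j$ is piecewise smooth and solves $\dv((\sigma_j-i\delta_j)\nabla u_j)=0$, where $\delta_j\to0$ and $\delta_j\nabla^2u_j\to0$ in $L^2_{\rm loc}$, the derivatives being taken off the interfaces. Then
\begin{equation}\label{stat}
\int DY:P\,d\mu=\int Y\cdot\nabla\log\hat h\,d\mu,\qquad\text{for }Y\in C_c^\infty(U';\R^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(x_n)$ be a cutoff function with small support, equal to $1$ near $0$. The vector field
$$Y_j=\theta(x_n)\big(Y,\ Y\cdot\nabla q_j+(x_n-q_j)\,Y\cdot\nabla\log h_j\big)$$
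is tangent to both interfaces, so $Y_j\cdot\nabla u_j\in H^1$. Test the equation against this function and take real parts. As in (\ref{rellich}), we get
$$\int\sigma_j\big(DY_j+DY_j^T-(\dv Y_j)\Id\big)\nabla u_j\cdot\nabla\bar u_j\to0 .$$
The matrices $DY_j$ converge uniformly. On $\{x_n=0\}$ the limit is block diagonal, with blocks $DY$ and $Y\cdot\nabla\log\hat h$. Now apply Lemma \ref{measure} and divide by $\beta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $\ve=0$, so $N_r\le Cr^{-1/2}$ by (\ref{shell}). The upper bound in (i) follows from (\ref{en}). For the lower bound, let $\chi$ equal $0$ on $B_{r/2}$ and $1$ outside $B_r$. Testing (\ref{main}) against $\chi(u-c_{2r})+c_{2r}$ gives
$$\im\langle\Pi F,u\rangle=\delta\int_{D^0}\chi|\nabla u|^2+\im\int a\,\overline{(u-c_{2r})}\,\nabla u\cdot\nabla\chi .$$
Apply (\ref{flux}) with $2r$ in place of $r$ and $v=\psi(u-c_{2r})$, where $\psi$ equals $1$ on $\supp\nabla\chi$ and is supported in $E=\{r/4<|x|<2r\}$. By Lemma \ref{low}, $\|v\|\le\|\nabla u\|_{L^2(E)}+Cr^{1/2}$. So the last integral is at most $Cr^{1/2}\|\nabla u\|_{L^2(E)}+Cr$. Let $\delta\to0$. By Lemma \ref{reg} the convergence is strong on $E$, and we obtain
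$$W(\kappa)\le Cr^{1/2}\|\nabla u_0\|_{L^2(E)}+Cr.$$
This proves (i).

For (ii), take any sequence $r_j\to0$ and put $u_j(x)=r_j^{(n-1)/2}(u_0(r_jx)-\lambda_j)$. By (i) and Lemma \ref{low}, for suitable constants $\lambda_j$ we have $u_j\rightharpoonup0$ in $H^1_{\rm loc}(\R^n\setminus\{0\})$. Lemmas \ref{measure} and \ref{transport} apply with $\delta_j=0$ and $\hat h=Q$. Write $\rho=|x'|$ and $\hat x=x'/\rho$. By (i),
\begin{equation}\label{mushell}
c\le\int_{s/4\le\rho\le2s}\rho\,d\mu\le C,\qquad\text{for all }s>0.
\end{equation}
Let $V(\hat x)$ be the gradient of $\log Q$ on the unit sphere, so that $\nabla\log Q=(2\hat x+V)/\rho$. Its zeros are the unit eigenvectors of $Q$. Put $\tau=1-P\hat x\cdot\hat x\ge0$.

Let $\phi(\rho)\ge0$ equal $1$ on $[1,L]$, be supported in $[\frac12,2L]$ and satisfy $|\phi'|\le C/\rho$. In what follows, the terms containing $\phi'$ are bounded independently of $L$, by (\ref{mushell}). First take $Y=\phi\rho^2\hat x$ in (\ref{stat}). Since $D(\rho^2\hat x):P=\rho(2-\tau)$ and $\rho^2\hat x\cdot\nabla\log Q=2\rho$, we get
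$$\int\phi\rho\,\tau\,d\mu\le C.$$
Next take $Y=\phi\rho^2V$. We have
$$D(\rho^2V)=\rho\,(2V\otimes\hat x-\hat x\otimes V+\nabla^SV),$$
where the covariant derivative $\nabla^SV$ is a bilinear form on $\hat x^\perp$. The restriction of $P$ to $\hat x^\perp$ has trace $\tau$, and $|PV\cdot\hat x|\le|V|\sqrt\tau$ because $P\ge0$. Hence
$$\int\phi\rho|V|^2d\mu\le C+\int\phi\rho\,(|V|\sqrt\tau+C\tau)\,d\mu .$$
It follows that
\begin{equation}\label{focus}
\int_{1\le\rho\le L}\rho|V|^2d\mu\le C,
\end{equation}
with $C$ independent of $L$ and of the sequence $r_j$. Since $|V|$ has a positive lower bound on $\Gamma$, this proves the first statement in (ii).

Suppose finally that $|\nabla u_0|\le C|x|^{-(n+2)/2}$ in $G^0$ near the origin. The first limit in Lemma \ref{measure} says that $1_{G_j}|\nabla u_j|^2\rightharpoonup(1-t)\mu$. As the gap has width $O(\rho^2)$, this gives $d\mu\le C\rho^{-n}dx'$. If $Q$ is not a multiple of $|x'|^2$, the zero set of $V$ has measure zero in the sphere. So for small $\eta$ the set $\{|V|<\eta\}$ contributes at most $c/2$ to the integral in (\ref{mushell}), for every $s$. The left side of (\ref{focus}) then grows like $\log L$, a contradiction.
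\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $J$ be the interior of the image of $I$ under $\kappa\mapsto1/(1+\kappa)$. By Theorem \ref{thm2}(i), the spectral subspace of $T_0$ for $J$ contains some $v\ne0$. It is orthogonal to $C_c^\infty(G^0)$ and $C_c^\infty(D^0)$, on which $T_0$ equals $0$ and $1$. So $v$ is harmonic off $\partial D^0$.

Let $E$ be a spherical shell about the origin surrounding the inclusions. If $\nabla v$ vanished in $E$, then $v$ would vanish in the connected set $G^0$, and hence also in $D^0$. Thus $F=1_E\nabla v$ satisfies $\langle\Pi F,v\rangle>0$, and therefore $\nu_0(J)>0$. By (\ref{W}), $W$ is positive on a nonempty open subset of $I$. Since $T_\ve\to T_0$ strongly, we also have $\nu_\ve(J)\ge c$ for small $\ve$. Now
\begin{equation}\label{spec}
\|u\|^2=\int\frac{d\nu_\ve(s)}{(1-(1+\kappa)s)^2+\delta^2s^2},
\end{equation}
and integrating over $\kappa\in I$ proves (i).

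For (ii), let $\HH_\ell\subset\HH$ consist of the functions which are spherical harmonics of degree $\ell$ in the variable $x'/|x'|$. These subspaces reduce $T_\ve$. So we may choose $v$ in some $\HH_\ell$, and then $\Pi F$ and $u$ lie in $\HH_\ell$ too.

We claim that $T_\ve$ has at most $C\ve^{-1/2}$ eigenvalues in $J$ on $\HH_\ell$. Let $\mathcal S_i\subset\HH_\ell$ consist of the functions harmonic off the boundary of the $i$-th ball, let $\pi_i$ be the orthogonal projection onto $\mathcal S_i$, and write $T_\ve=T^{(1)}+T^{(2)}$ as before. The eigenfunctions in question lie in $\mathcal S_1+\mathcal S_2$.

A Kelvin transform centered on the axis is unitary on $\HH_\ell$ and makes the two spheres concentric, with ratio of radii $\varrho\le e^{-c\sqrt\ve}$. In this picture $\mathcal S_1$ and $\mathcal S_2$ have orthonormal bases indexed by spherical harmonics on $S^{n-1}$, with a bounded number of each degree $l$. Corresponding elements have inner product $\varrho^{l+(n-2)/2}$, and all other pairs are orthogonal. Also $T^{(i)}-\frac12$ is a compact operator on $\mathcal S_i$, independent of $\ve$ up to translation. So for each $\eta>0$ there is a subspace of $\mathcal S_1+\mathcal S_2$, of codimension at most $C_\eta\ve^{-1/2}$, whose elements $v_1+v_2$ satisfy
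$$\|\pi_2v_1\|\le\eta\|v_1\|,\qquad\|\pi_1v_2\|\le\eta\|v_2\|,\qquad\|(T^{(i)}-\tfrac12)v_i\|\le\eta\|v_i\|.$$
Since $v_2=\pi_1v_2$ in the first ball, we have $\|T^{(1)}v_2\|\le\eta\|v_2\|$, and likewise with the indices exchanged. Hence $T_\ve-\frac12$ has norm at most $C\eta$ on this subspace. For small $\eta$ this proves the claim.

For $\ve>0$ the spectrum in $J$ is discrete. So some eigenvalue $s\in J$ has $\nu_\ve(\{s\})\ge c\sqrt\ve$. Take $\kappa=1/s-1$. Then (\ref{spec}) gives
\begin{equation}\label{big}
\|u\|^2\ge c\sqrt\ve/\delta^2\ge c\,\ve^{-1/2},
\end{equation}
which is the first inequality in (ii). By (\ref{big}) and (\ref{shell}), there is a constant $M_1$ such that $B_{M_1\sqrt\ve}$ contains at least half of the energy $\|u\|^2$.

Fix $0<\eta<1$, and let $r_\ve$ maximize $r^{-1-\eta}\int_{B_r}|\nabla u|^2$ over $r\ge\ve$. By the last remark, $r_\ve\le2M_1\sqrt\ve$. We claim that $r_\ve\le C\ve$, uniformly in $\delta$. Given this, comparison with $r=M_1\sqrt\ve$ yields
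$$\int_{B_{C\ve}}|\nabla u|^2\ge c\,\ve^{(1+\eta)/2}\|u\|^2\ge c\,\ve^{\eta/2}\frac{\ve}{\delta^2},$$
and the second inequality in (ii) follows.

Suppose instead that $r_\ve/\ve\to\infty$ along a sequence. Rescale $u$ by $r_\ve$, subtract its mean over the unit ball and normalize. This gives functions $u_j$ with
$$\int_{B_1}|\nabla u_j|^2=1,\qquad\int_{B_s}|\nabla u_j|^2\le s^{1+\eta}\quad\text{for }s\ge\ve/r_\ve .$$
The rescaled gaps shrink to a hyperplane, so any weak limit is an entire harmonic function. By the growth bound it is constant, and hence zero. By Lemma \ref{reg}, $\nabla^2u_j$ is $O(r_\ve/\ve)$ in $L^2_{\rm loc}$, and $\delta r_\ve/\ve\le C/|\log\ve|\to0$. So along a subsequence Lemmas \ref{measure} and \ref{transport} apply with $U=\R^n$ and
$$\hat h=1+\lambda\rho^2,\qquad\lambda=\lim r_\ve^2/\ve\in[0,\infty),\qquad\rho=|x'|.$$
The limit measure satisfies $\mu(\{\rho\le1\})\ge1$ and $\mu(\{\rho<s\})\le s^{1+\eta}$ for all $s>0$.

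On rotation invariant sets, the angular part of $|\nabla u_j|^2$ has the same integral as $\ell(\ell+n-3)|u_j|^2/\rho^2$. This tends to zero locally in $\{\rho>0\}$, so $P=\hat x\otimes\hat x$ there. Take $Y=\hat h\,\gamma(\rho)\hat x$ in (\ref{stat}), with $\gamma\in C_c^\infty(0,\infty)$. We get $\int\gamma'\hat h\,d\mu=0$. Thus the image of $\mu$ on the half-line $\{\rho>0\}$ is a constant multiple of $d\rho/\hat h$. The bound $\mu(\{\rho<s\})\le s^{1+\eta}$ as $s\to0$ forces this constant to be zero, and excludes an atom at the origin. So $\mu=0$, a contradiction.
\end{proof}

\end{document}
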